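\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Scalar curvature of expanding Ricci solitons]{Scalar curvature estimates for expanding Ricci solitons without a proper potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit lower bound for the scalar curvature of every complete gradient expanding Ricci soliton with nonnegative scalar curvature. The K\"ahler version is an identity on certain Feldman--Ilmanen--Knopf expanders. It follows that Chan's estimate, known for proper potentials, holds exactly when the normalized potential has negative supremum. This condition is automatic for non-flat expanders whose scalar curvature is bounded. It is also automatic in dimension three, where we show that nonnegative scalar curvature implies nonnegative sectional curvature. In every dimension $n\geq4$ we construct an expander on which it fails.
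\end{abstract}
\maketitle

\section{Introduction}

A gradient expanding Ricci soliton, or \emph{expander}, is a connected Riemannian manifold $(M^n,g)$, $n\ge2$, with a smooth function $f$ such that
\[
\Ric+\na^2f=-\tfrac12 g .
\]
We write $S$ for the scalar curvature and fix the additive constant in $f$ by Hamilton's identity $S+|\na f|^2=-f$. Throughout,
\[
w:=-f,\qquad v:=w+\tfrac n2,\qquad m:=\inf_M w,\qquad \D:=\Delta-\la\na f,\na\,\cdot\,\ra ,
\]
and $r$ is the distance from a fixed point. If the expander is complete and non-flat with $S\geq0$, then $0<S\leq w$.

Chow--Lu--Yang \cite{CLY} obtained sharp lower bounds for $S$ on shrinking solitons, and on steady solitons with proper potential. In the steady case, properness was removed by Munteanu--Sung--Wang \cite{MSW}. The expanding case was treated by Chan, building on computations of Deruelle \cite{Der}; see also the survey \cite{Cao}.

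\begin{thm}[\cite{Chan}]\label{chan}
Let $(M^n,g,f)$ be a complete non-flat expander with $S\geq0$. If $f$ is proper, then for some constant $C>0$,
\begin{equation}\label{old}
S\geq Cv^{1-\frac n2}e^{-v}\quad\text{on }M.
\end{equation}
\end{thm}

The constant in \eqref{old} comes from the values of $S$ on a large compact set and is not explicit. Our main result needs no properness and gives the constant.

\begin{thm}\label{main}
Let $(M^n,g,f)$ be a complete non-flat expander with $S\geq0$. Then
\begin{equation}\label{new}
S\geq \frac2e\; m^{\frac n2}e^{m}\; w^{1-\frac n2}e^{-w}\quad\text{on }M.
\end{equation}
If $g$ is K\"ahler, then \eqref{new} holds with $1$ in place of $2/e$.
\end{thm}

\begin{remark}
At a minimum point of $w$ we have $S=m$, so $2/e$ cannot be replaced by a number larger than $1$. The K\"ahler estimate is an equality \emph{at every point} when $n=2$. The same is true on the expanders of Feldman--Ilmanen--Knopf \cite{FIK} on $\mathcal O(-k)\to\mathbb{CP}^{N-1}$, $k>N=n/2$, that have a flat asymptotic cone. For these, $w$ is the moment map, $\Phi=|\na w|^2$ solves $\Phi'+(N-1)\Phi/w+\Phi=w+N$, and $\Phi$ vanishes at $w=m=k-N$. Hence $S=w-\Phi=m^Ne^mw^{1-N}e^{-w}$. We do not know whether the constant $1$ is valid for non-K\"ahler expanders when $n\geq4$.
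\end{remark}

\begin{cor}\label{iff}
A complete non-flat expander with $S\geq0$ satisfies \eqref{old} for some $C>0$ if and only if $\sup_Mf<0$.
\end{cor}

A proper $w$ attains its infimum, so $m>0$ and Theorem \ref{chan} is a special case. There are expanders with $m>0$ whose potential is not proper. For example, take the universal cover of a Nienhaus--Wink expander on $S^1\times\R^3$ whose asymptotic cone has positive scalar curvature \cite{NW}.

It remains to decide when $m>0$. One sufficient condition is an upper bound on $S$.

\begin{thm}\label{bdd}
Let $(M^n,g,f)$ be a complete non-flat expander with $S\geq0$. Suppose that $|\na f|\geq\delta$ on $\{w\geq A\}$ for some $A,\delta>0$. Then $m>0$, and so \eqref{old} holds. In particular this is the case if $S$ is bounded, or if $\limsup_{x\to\infty}S/v<1$.
\end{thm}

In dimension three no condition is needed. Chan--Ma--Zhang \cite{CMZ} proved that a complete non-flat three dimensional expander with $-o(r^{-2})\leq S\leq o(r^{-1})$ has positive sectional curvature. For $S\geq0$ we dispense with decay altogether. We also gain a factor $v^{1/2}$ over \eqref{old}.

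\begin{thm}\label{three}
A complete three dimensional expander with $S\geq0$ has nonnegative sectional curvature. Consequently $f$ is proper, and if $g$ is not flat, then $m>0$ and
\begin{equation}\label{new3}
S\geq me^{m}e^{-w}\quad\text{on }M.
\end{equation}
\end{thm}

If $\Sigma$ is a positively curved two dimensional expander, then equality holds in \eqref{new3} along $\Sigma\times\{0\}\subset\Sigma\times\R$. In higher dimensions the picture changes.

\begin{thm}\label{example}
For every $n\geq4$ there is a complete $n$ dimensional expander with $S>0$ and $\sup_Mf=0$. It does not satisfy \eqref{old} for any $C>0$.
\end{thm}

Thus properness can simply be deleted from Theorem \ref{chan} if and only if $n\leq3$.

Section 2 collects the basic identities and a maximum principle. Theorems \ref{main}, \ref{bdd}, \ref{three} and \ref{example} are proved in Sections 3, 4, 5 and 6 respectively.

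\section{Preliminaries}

Every expander satisfies
\begin{gather}
\Delta w=S+\tfrac n2,\qquad |\na w|^2=w-S,\qquad \D w=v,\label{idw}\\
\na S=-2\Ric(\na w),\qquad \D S=-S-2|\Ric|^2 .\label{idS}
\end{gather}
From now on all expanders are complete and have $S\geq0$. They are noncompact because $\Delta w>0$. By the strong maximum principle, either $S>0$ or $\Ric\equiv0$, and in the second case $g$ is flat \cite{PRS}. By \eqref{idw}, $2\sqrt w$ is $1$-Lipschitz.

Inequalities that involve distance functions are meant in the barrier sense. The next lemma is a standard weighted Laplacian comparison; compare \cite{WW}.

\begin{lma}\label{lap}
Let $o\in M$ and $d=d(o,\cdot)$. Then
\[
\D d\leq\frac{n-1}d+\frac d2+\sqrt{w(o)},\qquad \D\log(1+d^2)\leq 2n+\sqrt{w(o)} .
\]
\end{lma}

\begin{proof}
Along a unit speed minimizing geodesic $c$ from $o$ we have $\Ric(\dot c,\dot c)=w''-\frac12$ and $w'(s)\leq\sqrt{w(o)}+\frac s2$. The second variation formula and an integration by parts give
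\[
\D d\leq\frac{n-1}d-\frac1{d^2}\int_0^ds^2\big(w''-\tfrac12\big)\,ds+w'(d)
=\frac{n-1}d+\frac d6+\frac2{d^2}\int_0^dsw'\,ds .
\]
This proves the first inequality, and the second follows from the first.
\end{proof}

We obtain the Omori--Yau principle in the following form.

\begin{lma}\label{OY}
Let $F$ be continuous and bounded above on $M$. There are points $x_i$ with $F(x_i)\to\sup F$ and the following property. If $\tilde F\leq F$ is smooth near $x_i$ and $\tilde F(x_i)=F(x_i)$, then $|\na\tilde F|\leq1/i$ and $\D\tilde F\leq1/i$ at $x_i$.
\end{lma}

\begin{proof}
Let $x_i$ maximize $F-\varepsilon_i\log(1+r^2)$, where $\varepsilon_i\to0$ fast enough, and apply Lemma \ref{lap}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $m>0$. Put
\[
\rho:=2\sqrt w,\qquad p:=|\na\rho|\in[0,1),\qquad z:=(m/w)^{\frac n2}e^{m-w}\in(0,1].
\]
Then $|\na w|^2=p^2w$ and $S=(1-p^2)w$. We shall compare a function of $p$ with $z$, in the spirit of the gradient comparisons of Kr\"oger \cite{Kr} and Bakry--Qian \cite{BQ}. On $\{p>0\}$ let $\nu:=\na\rho/p$. For $\theta=p$ or $\theta=p^2$ define there
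\[
\LL_\theta u:=w\D u+\frac{\theta+p^2-2(1-p^2)v}{p^2}\la\na w,\na u\ra+\big(\theta v+p^2w-(1-p^2)v^2\big)u .
\]

\begin{lma}\label{sub}
We have $\LL_\theta z=0$, and $\LL_\theta z^\alpha\geq(\alpha-1)^2p^2z^\alpha$ for $\alpha>1$.
\end{lma}

\begin{proof}
Since $\na\log z=-\frac vw\na w$,
\[
\la\na w,\na z^\alpha\ra=-\alpha p^2vz^\alpha,\qquad
w\D z^\alpha=\big(-\alpha v^2+\alpha^2p^2v^2+\tfrac n2\alpha p^2\big)z^\alpha .
\]
Hence
\[
\LL_\theta z^\alpha=(\alpha-1)\big[v^2-\theta v-p^2w+(\alpha-1)p^2v^2\big]z^\alpha .
\]
As $v\geq w+1$, we have $v^2\geq v+w\geq\theta v+p^2w$ and $v\ge1$. The lemma follows.
\end{proof}

\begin{lma}\label{super}
On $\{p>0\}$ we have $\LL_p\big((1-p)e^p\big)\leq0$. If $g$ is K\"ahler, then also $\LL_{p^2}(1-p^2)\leq0$.
\end{lma}

\begin{proof}
By \eqref{idw},
\[
\D\rho=\frac\rho2+\frac{n-p^2}\rho,\qquad \Delta\rho=\frac\rho2(1-p^2)+\frac{n-p^2}\rho .
\]
Write $p_\nu=\la\na p,\nu\ra$. The weighted Bochner formula, with $\Ric+\na^2f=-\frac12g$, gives
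\[
p\D p=|\na^2\rho|^2-|\na p|^2-\frac{(n-p^2)p^2}{\rho^2}-\frac{2p^2p_\nu}\rho .
\]
Take an orthonormal frame with $e_1=\nu$. Since $\na p=\na^2\rho(\nu)$ and $\rho_{aa}^2\geq\frac{2p}\rho\rho_{aa}-\frac{p^2}{\rho^2}$,
\[
|\na^2\rho|^2-|\na p|^2\geq\sum_{a\geq2}\rho_{aa}^2\geq\frac{2p}\rho(\Delta\rho-p_\nu)-\frac{(n-1)p^2}{\rho^2}.
\]
Therefore
\[
\D p\geq1-p^2+\frac{2n(1-p)+p(1-p)^2}{\rho^2}-\frac{2(1+p)p_\nu}\rho .
\]
With $q:=\sqrt w\,p_\nu$, this implies
\[
w\D p\geq(1-p)(v+pw)-(1+p)q .
\]
Let $Y=(1-p)e^p$. Then $dY/dp=-pe^p$, $d^2Y/dp^2=-(1+p)e^p$ and $\la\na w,\na Y\ra=-p^2e^pq$. Using $w|\na p|^2\geq q^2\geq2(1-p)vq-(1-p)^2v^2$, we get
\begin{align*}
w\D Y&\leq-p(v+pw)Y+(1+p)e^p(pq-q^2)\\
&\leq-p(v+pw)Y+(1-p^2)v^2Y-\frac{p+p^2-2(1-p^2)v}{p^2}\la\na w,\na Y\ra .
\end{align*}
This is the first assertion.

Now suppose that $g$ is K\"ahler and let $Y=1-p^2=S/w$. Let $\pi$ be the orthogonal projection onto the span of $\nu$ and $J\nu$, and set $P=\frac Y2(v\pi-g)$. By \eqref{idS} and the $J$-invariance of $\Ric$,
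\[
\la\Ric,\pi\ra=2\Ric(\nu,\nu)=-Y-p^{-2}\la\na w,\na Y\ra .
\]
Also $2|P|^2=Y^2(v^2-2v+\frac n2)$. Thus
\[
2|\Ric|^2\geq4\la\Ric,P\ra-2|P|^2=-\frac{2vY}{p^2}\la\na w,\na Y\ra-Y^2(v^2+v+w).
\]
On the other hand, \eqref{idS} reads
\[
w\D Y+2\la\na w,\na Y\ra+(v+w)Y=-2|\Ric|^2 .
\]
The last two formulas give $\LL_{p^2}Y\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(Y,\theta)$ be $((1-p)e^p,p)$, or $(1-p^2,p^2)$ in the K\"ahler case. We claim that $Y\geq z$. Fix $\alpha>1$ and let
\[
F:=\frac{z^\alpha-Y}{z}\leq z^{\alpha-1}\leq1 .
\]
Suppose $\sup F=2\tau>0$. On $\{F\geq\tau\}$ we have $z^{\alpha-1}\geq\tau$, so $w$ stays in a compact subinterval of $(0,\infty)$. There we also have $Y\leq1-\tau$. Since $Y=1$ when $p=0$, the function $p$ has a positive lower bound on this set. So $F$ is smooth near it, and the coefficients of $\LL_\theta$ are bounded on it. By Lemmas \ref{sub} and \ref{super},
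\[
w\D F+\la V,\na F\ra=z^{-1}\LL_\theta(zF)\geq(\alpha-1)^2p^2z^{\alpha-1}\geq c>0\quad\text{on }\{F\geq\tau\},
\]
where $V$ is a bounded vector field. This contradicts Lemma \ref{OY}. Hence $Y\geq z^\alpha$, and the claim follows by letting $\alpha\to1$.

In the K\"ahler case the claim says $S\geq wz$. In general it gives
\[
S=(1+p)e^{-p}\,wY\geq\tfrac2e\,wz .
\]
Since $wz=m^{n/2}e^mw^{1-n/2}e^{-w}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $m>0$, then \eqref{new} and $w\leq v$ give \eqref{old} with $C=\frac2em^{n/2}e^{m+n/2}$. Conversely, \eqref{old} bounds $S$ below by a positive constant on $\{w\leq1\}$. Since $w\geq S$, it follows that $m>0$.
\end{proof}

\section{Proof of Theorem \ref{bdd}}

We show that a point where $w$ is very small is surrounded by a sphere on which $w$ is large. The argument is modelled on the excess estimate of Abresch--Gromoll \cite{AG}.

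\begin{lma}\label{well}
For each $R\geq2$ there is $\varepsilon=\varepsilon(n,R)>0$ such that $w(o)\leq\varepsilon$ implies $4w>R^2-2$ on $\{d(o,\cdot)=R\}$.
\end{lma}

\begin{proof}
Let $d=d(o,\cdot)$, $a=\sqrt{w(o)}\leq1$, $K=12R+4$ and
\[
E:=d^2-4w+Ka .
\]
On $\{d\leq3R\}$, the bound $2\sqrt w\leq d+2a$ shows that $E\geq0$ and $|\na E|\leq K$. By Lemma \ref{lap} and \eqref{idw}, on the same set
\[
\D E\leq d^2+2ad-4w\leq E .
\]
Suppose that $d(y)=R$ and $4w(y)\leq R^2-2$, and write $d_y=d(y,\cdot)$. Then $E(y)\geq2$, so $E\geq1$ on $\{d_y\leq1/K\}$. On the annulus $\{1/K\leq d_y\leq2R\}$, Lemma \ref{lap} gives $\D d_y\leq\lambda-1$, where $\lambda=(n-1)K+2R+1$. Hence $b:=e^{-\lambda d_y}-e^{-2\lambda R}$ satisfies $\D b\geq b$ there. Since $E\geq b$ on the boundary of the annulus, the maximum principle gives
\[
Ka\geq E(o)\geq e^{-\lambda R}-e^{-2\lambda R}.
\]
This is impossible if $a$ is small.
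\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
The vector field $-\na w/|\na w|^2$ is bounded on $\{w\geq A\}$. Its flow therefore retracts $M$ onto $\{w\leq A\}$, and this set is connected. Suppose $m=0$. Choose $R\ge2$ with $R^2-2\geq4A$, and a point $o$ with $w(o)\leq\min\{A,\varepsilon(n,R)\}$. By Lemma \ref{well} and connectedness, $\{w\leq A\}\subset B_R(o)$. So $w$ attains its infimum $0$, contradicting $w\geq S>0$. The last sentence of the theorem follows from $|\na f|^2=v-\frac n2-S$.
\end{proof}

\section{Proof of Theorem \ref{three}}

Let $n=3$ and $T:=Sg-2\Ric$. The eigenvalues $t_1\leq t_2\leq t_3$ of $T$ are twice the principal sectional curvatures, and their sum is $S$. Put $\ell:=-t_1$. In an orthonormal eigenframe, with $w_j=\na_jw$,
\begin{equation}\label{eqT}
(\D T)_{11}=-t_1-t_1^2-t_2t_3,\qquad \na_jS=(t_j-S)w_j,\qquad\operatorname{div}T=0;
\end{equation}
see \cite{CMZ}. The Ricci identity for $\na w$ gives $\na_1R_{1j}-\na_jR_{11}=K_{1j}w_j$ for $j=2,3$, where $K_{12}=t_3/2$ and $K_{13}=t_2/2$. Together with \eqref{eqT} this yields
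\begin{equation}\label{cod}
\na_1T_{1j}=\na_jT_{11}+t_1w_j\qquad(j=2,3).
\end{equation}
This is part of the known fact that $e^wT$ is a Codazzi tensor; see \cite{CMM}. We also use Theorem 11 of \cite{Chan}: on any complete noncompact three dimensional expander,
\begin{equation}\label{RmS}
|\Rm|\leq C_1S+C_2
\end{equation}
for some constants $C_1,C_2$.

As in \cite{CMZ}, we study the pinching ratio $\ell/S$. To replace the decay assumption, we extract a good gradient term from \eqref{cod}.

\begin{lma}\label{barrier}
Suppose $\ell(x)>0$. There is a smooth function $\tilde\ell\leq\ell$ near $x$ with $\tilde\ell(x)=\ell(x)$ such that at $x$, writing $\ell_j=\na_j\tilde\ell$,
\[
\D\tilde\ell\geq-\ell+\ell^2+t_2t_3+\frac1{S+3\ell}\Big(\ell_1^2+\sum_{j=2,3}(\ell_j+\ell w_j)^2\Big).
\]
\end{lma}

\begin{proof}
Let $D=S+3\ell=(t_2-t_1)+(t_3-t_1)>0$. Choose a unit vector field $\xi$ near $x$ such that, at $x$,
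\[
\xi=e_1,\qquad \na_k\xi=-D^{-1}\sum_{j=2,3}(\na_kT_{1j})e_j .
\]
Let $\tilde\ell=-T(\xi,\xi)$. At $x$ we have $\ell_k=-\na_kT_{11}$ and $\la\D\xi,\xi\ra=-|\na\xi|^2$. Therefore
\begin{align*}
\D\tilde\ell&=-(\D T)_{11}+\sum_k\sum_{j=2,3}\Big(\frac4D-\frac{2(t_j-t_1)}{D^2}\Big)(\na_kT_{1j})^2\\
&\geq-(\D T)_{11}+\frac2D\sum_k\sum_{j=2,3}(\na_kT_{1j})^2 .
\end{align*}
By \eqref{cod}, $\na_1T_{1j}=-(\ell_j+\ell w_j)$. Since $\operatorname{div}T=0$, we have $\na_2T_{12}+\na_3T_{13}=\ell_1$, so $(\na_2T_{12})^2+(\na_3T_{13})^2\geq\frac12\ell_1^2$. Now use \eqref{eqT}.
\end{proof}

\begin{lma}\label{alg}
Where $\ell>0$,
\[
\ell^2+t_2t_3\geq-\ell(S+\ell),\qquad S(\ell^2+t_2t_3)+2\ell|\Ric|^2\geq\tfrac18\ell^2(S+\ell).
\]
\end{lma}

\begin{proof}
We have $t_2+t_3=S+\ell$ and $t_2\geq-\ell$, so $\frac12(S+\ell)\leq t_3\leq S+2\ell$. This gives the first inequality. Since $2|\Ric|^2=\sum_it_i^2+\sum_{i<j}t_it_j$, the left side of the second equals
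\[
t_3^2(t_2+\ell)+t_2^2(t_3+\ell).
\]
Both terms are nonnegative. If $t_2\geq-\ell/2$, the first is at least $\frac18\ell(S+\ell)^2$. Otherwise the second is at least $\frac14\ell^2(S+\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\psi:=(w+3)^{-3}$. Since $|\na w|^2\leq w$,
\begin{equation}\label{psi}
\D\psi+\psi\leq\frac{-2w^2+\frac92w-\frac92}{(w+3)^2}\,\psi\leq-\frac\psi{10}.
\end{equation}
Suppose that $\ell>0$ somewhere. Choose $q\in(0,1)$ such that $\ell e^{-w}/(S+1)\geq2q$ at some point, and put
\[
\delta=\frac q{640},\qquad c=\frac{q\delta}{32\cdot7^3},\qquad\varepsilon=\min\Big\{\frac{q^3}{48},\frac c2\Big\},\qquad
\sigma=S+\delta\psi,\qquad F=\frac{\ell e^{-\varepsilon w}}\sigma .
\]
Then $\sup F\geq2q$. By \eqref{RmS} and $S\leq w$, we have $F\leq C(w+3)^4e^{-\varepsilon w}$. So $F$ is bounded above, and $w$, $|\na w|$, $|T|$ and $1/\sigma$ are bounded on $\{F\geq q\}$. On this set $\ell\geq q\sigma$.

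Take the points $x_i$ of Lemma \ref{OY} and let $\tilde F=\tilde\ell e^{-\varepsilon w}/\sigma$, with $\tilde\ell$ from Lemma \ref{barrier}. All computations below are at $x_i$, for large $i$. There $\na\log\tilde F=o(1)$ and $\D\log\tilde F\leq o(1)$. By \eqref{eqT},
\[
\na_j\log\sigma=-a_jw_j,\qquad a_j:=\frac{S-t_j-\delta\psi'}\sigma,\qquad a_1\geq\frac\ell\sigma\geq q .
\]
Hence $\ell_j/\ell=(\varepsilon-a_j)w_j+o(1)$. Let $\kappa=\ell/(S+3\ell)\geq q/4$. Lemma \ref{barrier}, \eqref{idS} and \eqref{psi} give
\begin{equation}\label{key}
o(1)\geq I+\sum_jc_jw_j^2-\varepsilon v,
\end{equation}
where
\begin{align*}
I&=\frac{\ell^2+t_2t_3}\ell+\frac{2|\Ric|^2+\delta\psi/10}\sigma,\\
c_1&=\kappa(a_1-\varepsilon)^2+2\varepsilon a_1-\varepsilon^2,\\
c_j&=\kappa(1+\varepsilon-a_j)^2+2\varepsilon a_j-\varepsilon^2\qquad(j=2,3).
\end{align*}
We have $c_1\geq q^3/16\geq\frac32\varepsilon$. For $j=2,3$, minimizing over $a_j$ gives $c_j\geq2\varepsilon-\varepsilon^2/\kappa\geq\frac32\varepsilon$. Therefore
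\[
\sum_jc_jw_j^2-\varepsilon v\geq\tfrac32\varepsilon(w-S)-\varepsilon\big(w+\tfrac32\big)=\tfrac\varepsilon2(w-3-3S).
\]
By Lemma \ref{alg},
\[
\sigma I\geq(S+\ell)\Big(\frac\ell8-\delta\psi\Big)+\frac{\delta\psi}{10}.
\]
Either $\ell\geq16\delta\psi$, or $S+\ell\leq2\ell/q\leq32\delta/q=1/20$. In both cases $\sigma I\geq\frac1{16}S\ell+\frac1{20}\delta\psi$. As $\frac32\varepsilon\leq\frac q{32}$, inequality \eqref{key} becomes
\[
o(1)\geq\frac q{32}S+\frac{\delta\psi}{20(S+\delta\psi)}+\frac\varepsilon2(w-3).
\]
If $w\geq4$, the right side is at least $\varepsilon/2$. If $w\leq4$, then $\psi\geq7^{-3}$, and one of the first two terms is at least $c$, according as $S\geq\delta\psi$ or $S\leq\delta\psi$. So the right side is at least $c-\frac32\varepsilon\geq\varepsilon/2$. This contradiction proves that $T\geq0$.

It follows that $\na^2w\geq\frac12g$. Thus $w$ is proper and has a unique critical point $o$, where $S(o)=w(o)=m$. Every integral curve of $\na w$ tends to $o$ in backward time. By \eqref{eqT},
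\[
\la\na(e^wS),\na w\ra=e^wT(\na w,\na w)\geq0 .
\]
Hence $e^wS\geq me^m$ on $M$.
\end{proof}

When $n=2$, \eqref{idS} gives $\na(e^wS)=0$, and again $\na^2w\geq\frac12g$. So $f$ is proper and \eqref{new3} is an equality.

\section{Proof of Theorem \ref{example}}

By taking a product with the Gaussian expander $\R^{n-4}$, we may assume $n=4$. The example is a limit of expanders asymptotic to cones over longer and longer chains of spheres. We use the following results.

\begin{enumerate}
\item[(a)] (Bamler--Chen \cite[\S1.3 and Lemma 2.9]{BC}.) Let $\gamma=ds^2+s^2h$ be a smooth cone metric over $S^3$ with nonnegative scalar curvature. There is a complete expander on $\R^4$ with $S\geq0$, and an identification of the complement of a compact set with $(s_0,\infty)\times S^3$, in which $\na w=\frac s2\partial_s$ and $|\na_\gamma^l(g-\gamma)|_\gamma=O(s^{-2-l})$ for $l\leq2$.
\item[(b)] (Gromov--Lawson \cite{GL}, Sweeney \cite{Sw}.) In dimension at least three, a connected sum can be performed inside arbitrarily small balls while decreasing a lower bound on the scalar curvature by an arbitrarily small amount.
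\item[(c)] (Pseudolocality; Perelman \cite{P}, Lu \cite{Lu}.) There is $\varepsilon_0>0$ with the following property. Suppose that a complete four dimensional Ricci flow with bounded curvature satisfies $|\Rm|\leq\tau^{-2}$ on $B_\tau(y)$ and $\operatorname{Vol}B_\tau(y)\geq\tau^4$ at time $0$. Then $|\Rm|(y,t)\leq(\varepsilon_0\tau)^{-2}$ for $t\leq(\varepsilon_0\tau)^2$.
\item[(d)] (Cheeger--Naber \cite{CN}; Chow--Freedman--Shin--Zhang \cite[\S3]{CFSZ}.) A complete Ricci flat $4$-manifold with Euclidean volume growth is ALE. If it is not flat, then a closed $4$-manifold contains only a bounded number of disjoint embedded copies of it.
\end{enumerate}

\subsection*{The approximating expanders}
Choose $L_j\to1$ with $1<L_j^2\leq2$. Let $\Sigma_j$ be a round $3$-sphere of radius slightly less than $1$. Choose a smooth $L_j$-Lipschitz map $\Theta_j$ of degree one from $\Sigma_j$ to the unit sphere in $\R^4$ which collapses two small polar caps to $\pm e_4$. By (b), we can join the north cap of $\Sigma_j$ to the south cap of $\Sigma_{j+1}$ for every $j$, keeping the scalar curvature larger than $6$.

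Let $X_k\cong S^3$ be the chain formed by the first $k$ spheres. For $k>j$, extend $\Theta_j$ to $X_k$ so that it is locally constant outside $\Sigma_j$. Let $W_j\subset X_k$ be the part of the chain that ends in the middle of the $j$-th neck. A neighbourhood of $W_j$ is independent of $k>j$, and the first three components of $\Theta_j$ are supported in $W_j$.

The cone $\gamma$ over $X_k$ has positive scalar curvature. Let $(M_k,g_k,f_k)$ be an expander given by (a); we usually omit the index $k$. The flow of $\na w$ extends the coordinates at infinity to an open embedding of $(0,\infty)\times X_k$, on which $\na w=\frac s2\partial_s$. In these coordinates the associated Ricci flow is
\[
g(t)=t\,\varphi_t^*g,\qquad\varphi_t(s,x)=(s/\sqrt t,x),\qquad t>0,
\]
and $g(t)\to\gamma$ in $C^2_{loc}$ as $t\to0$. Below, $C_j$ and $s_j$ denote constants that do not depend on $k>j$.

Apply (c) from initial times tending to $0$. This gives $|\Rm|\leq C_j$ on a fixed neighbourhood of $\{1\}\times W_j$ for $0<t\leq s_j^{-2}$. Shi's estimate then gives $|\na\Rm|\leq C_jt^{-1/2}$ on $\{1\}\times W_j$. Integrate the evolution equations of the metric and its connection, and rescale. On $\Omega_j:=[s_j,\infty)\times W_j$ we obtain
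\begin{equation}\label{unif}
C_j^{-1}\gamma\leq g\leq C_j\gamma,\qquad s|\na^g-\na^\gamma|+s^2|\Rm|\leq C_j .
\end{equation}
We may take $s_j\ge1$ increasing in $j$. By \eqref{unif} and \eqref{idw}, $s^2/C_j\leq w\leq C_js^2$ on $\Omega_j$.

Fix a nonzero smooth function $\eta$ with $0\leq\eta\leq S_\gamma$ and compact support in $(1,2)\times\operatorname{int}W_1$. By \eqref{unif}, $|\Delta_{g(t)}\eta|\leq C_1$ for $t\leq s_1^{-2}$. Since $S_{g(t)}$ is a nonnegative supersolution of the heat equation, $S_{g(t)}\geq\eta-C_1t$. So there are $c_0>0$ and a point $o\in\Omega_1$, both independent of $k$, with $S(o)\geq c_0$. By \eqref{unif}, $d(o,\cdot)\leq C_js$ on $\Omega_j$.

\begin{lma}\label{limit}
A subsequence of $(M_k,g_k,f_k,o)$ converges smoothly to a complete expander with $S>0$.
\end{lma}

\begin{proof}
We follow the blow-up argument of \cite{CFSZ}. Fix $D$. On $B_{D+1}(o)$ the functions $w$ and $|\na w|$ are bounded uniformly in $k$. By \eqref{unif} and the weighted volume comparison \cite{WW}, $\operatorname{Vol}B_\tau(x)\geq c(D)\tau^4$ for $x\in B_{D+1}(o)$ and $\tau\leq1$. Since $|\na w|$ is bounded, Shi's estimates for $g(t)$ turn local curvature bounds at scales at most $1$ into bounds on all derivatives of the curvature.

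Suppose that the curvature on $B_D(o)$ is unbounded as $k\to\infty$. Point selection and rescaling produce a complete non-flat limit with Euclidean volume growth. In the rescaled metrics $|\na w|\to0$, while $\na^3w=\na\Ric$ is locally bounded. Hence $\na^2w\to0$ and the limit is Ricci flat. By (d) it is ALE, so it is diffeomorphic to a precompact open subset of itself. It therefore embeds in $M_k\cong\R^4$ for large $k$. Then $S^4$ contains arbitrarily many disjoint copies of it, contradicting (d).

So the curvature is bounded on $B_D(o)$ for every $D$, and a subsequence converges smoothly. The limit has $S\geq0$ and $S(o)\geq c_0$, hence $S>0$.
\end{proof}

\subsection*{Points where the potential is small}
The next lemma turns the Lipschitz bound on $\Theta_j$ into a bound on $\inf w$. Its hypotheses are those of Llarull's theorem \cite{Ll}.

\begin{lma}\label{small}
For $k>j$ there is $x_{j,k}\in M_k$ with
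\[
w(x_{j,k})\leq2(L_j^2-1),\qquad d(o,x_{j,k})\leq C_j .
\]
\end{lma}

\begin{proof}
Write $L=L_j$ and $\Theta=\Theta_j$. Let $\chi(s)$ be a cutoff function equal to $0$ for $s\leq s_j$ and to $1$ for $s\geq s_j+1$. Define $\bar u=\chi s\Theta:M_k\to\R^4$, extended by zero. Then
\[
(\D-\tfrac12)\bar u=\Delta\bar u+\tfrac12s^2\chi'\Theta
\]
is bounded on $M_k$. Its first three components are supported in $\Omega_j$, and by \eqref{unif} they are bounded by $C_j$. Solving Dirichlet problems on an exhaustion, we find $u=(u_1,\dots,u_4)$ with
\[
\D u=\tfrac12u,\qquad|u_i-\bar u_i|\leq2\sup|(\D-\tfrac12)\bar u_i| .
\]
In particular,
\begin{equation}\label{off}
u_1^2+u_2^2+u_3^2\leq C_j\quad\text{on }M_k\setminus\Omega_j .
\end{equation}

We claim that $|\na u_i|\leq L$ for each $i$. The map $\sqrt t\,\varphi_t^*u$ solves the heat equation of $g(t)$ and tends locally uniformly to $s\Theta$ as $t\to0$. By local parabolic estimates up to the initial time, the convergence holds in $C^1_{loc}$. The $i$-th component $\Theta^i$ of $\Theta$ satisfies
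\[
|\na(s\Theta^i)|_\gamma^2\leq(\Theta^i)^2+L^2\big(1-(\Theta^i)^2\big)\leq L^2 .
\]
So $\limsup_{s\to\infty}|\na u_i|\leq L$. The Bochner formula gives $\D|\na u_i|^2=2|\na^2u_i|^2\geq0$, and the claim follows from the maximum principle.

Let $G=4w-|u|^2-8(L^2-1)$. Then
\[
\D G=4w+8-|u|^2-2\sum_i|\na u_i|^2\geq G .
\]
At infinity $4w=s^2+O(1)$ and $|u|^2=s^2+O(s)$, so $G=o(v)$. Since $\D v=v$, the function $G-\varepsilon v$ has no positive maximum for any $\varepsilon>0$. Therefore
\begin{equation}\label{wu}
4w\leq|u|^2+8(L^2-1)\quad\text{on }M_k.
\end{equation}
On a large level set of $s$, the map $u/|u|$ is homotopic to $\Theta$ and so has nonzero degree. Hence $u$ vanishes at some point $x=x_{j,k}$. By \eqref{wu}, $w(x)\leq2(L^2-1)\leq2$.

It remains to bound $d(o,x)$. Let $Z=4v-u_4^2-2L^2$. Then $\D Z\geq Z$ and $Z(x)\geq8-2L^2\geq4$. By \eqref{wu} and \eqref{off},
\[
Z\leq u_1^2+u_2^2+u_3^2+6L^2\leq C_j\quad\text{on }M_k\setminus\Omega_j .
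\]
Let $d=d(x,\cdot)$, and maximize $Z-\frac1{10}\log(1+d^2)$ over $\{d\leq D\}$. At a maximum point $y$ we have
\[
Z(y)\geq4+\tfrac1{10}\log\big(1+d(y)^2\big).
\]
By Lemma \ref{lap}, the weighted Laplacian of the maximized function is at least $Z(y)-1>0$ at $y$. So $d(y)=D$. If $D$ is large, depending only on $j$, this forces $y\in\Omega_j$. Finally $\sqrt{w(y)}\leq\sqrt2+D/2$, so $s(y)\leq C_j$. Hence $d(o,x)\leq d(o,y)+D\leq C_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $(M,g,f)$ be the limit in Lemma \ref{limit}. For each $j$, the points $x_{j,k}$ of Lemma \ref{small} subconverge to a point $x_j\in M$ with
\[
0<S(x_j)\leq w(x_j)\leq2(L_j^2-1).
\]
Since $L_j\to1$, we have $\sup_Mf=0$. Moreover $S(x_j)\to0$ while $v(x_j)\to2$, so \eqref{old} fails for every $C>0$.
\end{proof}

\end{document}
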